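\documentclass[prl,twocolumn,aps]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Exact Expansion of a Guided Bose-Einstein Condensate through the Dimensional Crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the hydrodynamic expansion of a Bose-Einstein condensate released from a harmonic trap into a waveguide, using the standard equation of state for the crossover from 3D to 1D. Although the flow is not self-similar, we prove that it remains smooth for all times and all chemical potentials. Its maximum velocity is an elliptic integral, and its complete final velocity distribution follows in closed form from a product of two Mathieu functions. We also prove that the underlying wave equation converges to this flow for elongated traps, uniformly in the guiding time. For dense clouds the maximum velocity contains a constant offset which a scaling ansatz misses.
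\end{abstract}

\maketitle

A Bose-Einstein condensate (BEC) in a waveguide changes its effective dimension as it expands. A dense cloud starts with a radial Thomas-Fermi profile and ends in the radial ground state, and its wings make this transition earlier than its center. The scaling laws for free expansion \cite{CastinDum} require a power-law equation of state and therefore cannot follow the whole process. Yet the final velocity distribution, which characterizes a guided matter wave, is built up along the way.

In this letter we give an exact solution which covers the entire crossover. An Abel transformation removes the singularity of the hodograph equation at the edge of the cloud. The transformed equation has a positivity property which excludes wave breaking, and it is solved by products of Mathieu functions.

Coherent loading of a waveguide was demonstrated by Bongs {\it et al.} \cite{Bongs}. They described the expansion by scaling laws and estimated its maximum velocity as $\sqrt{10E_{\rm kin}/m}$, which presupposes a parabolic profile. The crossover was later treated numerically and with two radial modes \cite{Plaja}, with a parabolic trial function \cite{Kamchatnov}, and with an effective polytropic index \cite{Salasnich}. Scaling equations for general interaction strength are still being developed \cite{Marinica}, but simulations show that self-similarity fails in a waveguide at intermediate interactions \cite{Viedma}. The exact solutions known to us, self-similar \cite{CastinDum,Kamchatnov} or not \cite{Ivanov}, are restricted to power laws.

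We use the local chemical potential $\hbar\omega_\perp\sqrt{1+4an_1}$ of Gerbier \cite{Gerbier} and of Mu\~noz Mateo and Delgado \cite{MMD}. Here $n_1$ is the line density, $a$ the scattering length and $\omega_\perp$ the radial frequency. This expression interpolates between the correct limits at small and large $an_1$. All our results are exact for this model; we do not prove them for the 3D Gross-Pitaevskii equation.

Let $\omega_z$ be the axial frequency before release. We measure energy in units of $\hbar\omega_\perp$, velocity in units of $\sqrt{\hbar\omega_\perp/m}$ and time in units of $1/\omega_z$. With $|\psi|^2=4an_1$ and $\epsilon=\omega_z/\omega_\perp$, the wave equation of Ref.~\cite{MMD} reads
\begin{equation}
i\epsilon\psi_t=-\tfrac12\epsilon^2\psi_{zz}+\sqrt{1+|\psi|^2}\,\psi .
\label{wave}
\end{equation}
Its hydrodynamic form is
\begin{equation}
n_t+(nv)_z=0,\quad v_t+vv_z+\mu_z=0,\quad n=\mu^2-1 .
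\label{euler}
\end{equation}
Initially $v=0$ and $\mu=\mu_0-z^2/2$ for $|z|\le R=\sqrt{2(\mu_0-1)}$, with vacuum outside. The sound velocity is $c=\sqrt{n/(2\mu)}$. We write $\mu=1+x=\cosh\theta$ and
\begin{equation}
s=\int_1^\mu\frac{d\mu}{c}=\int_0^\theta\sqrt{2\cosh\theta}\,d\theta .
\end{equation}
A prime denotes $\partial_\mu$, and $x_0,\theta_0,s_0$ are the values at $\mu_0$.

We shall establish three statements for every $\mu_0>1$.

(i) Equations (\ref{euler}) have a solution which is smooth, up to the edges of the cloud, for all $t\ge0$. The edge velocity increases monotonically and obeys
\begin{align}
v_{\rm edge}(t)&=v_{\max}-\frac{\sqrt{\mu_0^2-1}}{2t}+o(1/t),\label{edge}\\
v_{\max}&=s_0=\int_1^{\mu_0}\sqrt{\frac{2\mu}{\mu^2-1}}\,d\mu .\label{vmax}
\end{align}

(ii) For $t\to\infty$ the distributions of $v$ and of $z/t$, weighted with $n\,dz$, tend to the same limit $P$. Let ${\cal C}$ and ${\cal S}$ solve the modified Mathieu equation
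\begin{equation}
\Psi_{\theta\theta}=\left(\tfrac1{16}+\tfrac12\lambda^2\cosh\theta\right)\Psi
\label{mathieu}
\end{equation}
with ${\cal C}={\cal S}_\theta=1$ and ${\cal C}_\theta={\cal S}=0$ at $\theta=0$. With $U={\cal CS}$ and its derivatives evaluated at $\theta_0$,
\begin{multline}
\int e^{\lambda v}dP(v)=\frac{2U_\theta\sinh\theta_0+U\cosh\theta_0}{\lambda^2}\\
-\frac{3\,(4U_{\theta\theta}-U)}{8\lambda^4}.
\label{P}
\end{multline}

(iii) Let $\psi$ solve Eq.~(\ref{wave}), starting from the ground state in the trap $z^2/2$ with norm $\int n\,dz$. For $\epsilon\to0$, $|\psi|^2\to n$ in $L^1$ uniformly on bounded time intervals, and for every bounded Lipschitz function $g$
\begin{equation}
\sup_{t\ge1}\Big|\int g(z/t)\,(|\psi|^2-n)\,dz\Big|\to0 .
\label{uniform}
\end{equation}

The integral (\ref{vmax}) is the classical escape velocity of a {\it uniform} gas \cite{Landau}. It is not evident that a trapped cloud attains it, or even that the flow stays smooth. Outgoing sound waves are faster in the center than in the wings, and such converging characteristics normally produce a shock \cite{Lax}.

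We begin with the hodograph transformation \cite{Landau}, in which $z$ and $t$ are functions of $\mu$ and $v$. Equations (\ref{euler}) become
\begin{equation}
z_v=vt_v-c^2t',\qquad z'=vt'-t_v ,
\label{hodo}
\end{equation}
provided the Jacobian $J=z_vt'-z't_v=t_v^2-t_s^2$ does not vanish. They are compatible if
\begin{equation}
t_{vv}=(c^2t'+t)'=t_{ss}+2\kappa t_s ,
\label{teq}
\end{equation}
where $\kappa=Z_s/(2Z)>0$ and $Z=nc$. The right half of the initial cloud supplies the data $t=0$ and $t_v=1/z_0$ at $v=0$, with $z_0=\sqrt{2(\mu_0-\mu)}$. We first solve this problem in the triangle $s+|v|<s_0$, $s\ge0$.

The function $w=t_v$ also obeys Eq.~(\ref{teq}), with $w=1/z_0$ and $w_v=0$ at $v=0$. In terms of $u=c^2w'+w=(nw)'/(2\mu)$ this equation is $w_{vv}=u'$. For functions smooth up to $\mu=1$ it is equivalent to
\begin{equation}
(nu')'=2\mu\,u_{vv}.
\label{ueq}
\end{equation}

Let $I^\nu$ be the Riemann-Liouville integral from $x=0$, so that $I^\nu x^j=\Gamma(j+1)x^{j+\nu}/\Gamma(j+1+\nu)$. The identities
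\begin{align*}
I^{1/2}(2\mu u)&=2\mu I^{1/2}u-I^{3/2}u,\\
I^{1/2}(nu')'&=(\partial_\theta^2-\tfrac14)I^{1/2}u
\end{align*}
are checked on powers of $x$, using $\partial_\theta^2=n\partial_\mu^2+\mu\partial_\mu$. They extend to smooth $u$ by polynomial approximation. For $U=\sqrt{\pi/2}\,I^{1/2}u$, which is odd in $\theta$, Eq.~(\ref{ueq}) thus becomes
\begin{equation}
U_{\theta\theta}-\tfrac14U=(2\mu U-I^1U)_{vv}.
\label{U2}
\end{equation}
Both sides vanish at $\theta=0$, so nothing is lost by differentiating:
\begin{equation}
U_{\theta\theta\theta}-\tfrac14U_\theta=(2\mu U_\theta+U\sinh\theta)_{vv}.
\label{U3}
\end{equation}

We now put $Y=\sqrt{2\mu}\,U$ and $y=Y_s=U_\theta+\frac12U\tanh\theta$. After division by $2\mu$, Eq.~(\ref{U3}) takes the form
\begin{equation}
y_{ss}-y_{vv}=4Vy+2V_sY,\qquad V=\frac{5}{32\mu^3}.
\label{yeq}
\end{equation}
The complete transformation is
\begin{equation}
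y=\sqrt{\pi/8}\,\tanh\theta\;I^{-3/2}(nw).
\label{abel}
\end{equation}
It maps smooth functions $w$ of $x\ge0$ one-to-one onto smooth even functions $y$ of $s$, and $y=w$ at $s=0$.

Unlike Eq.~(\ref{teq}), Eq.~(\ref{yeq}) has smooth coefficients across $s=0$. The usual Picard iteration of d'Alembert's formula gives a smooth solution for $|s|+|v|<s_0$, even in both variables. The nonlocal term $Y=\int_0^sy\,ds$ involves only points of the same domain. Hence $t=\int_0^vw\,dv$ is smooth in $(\mu,v)$ up to the edge.

The decisive quantity is $\tau(v)=y(0,v)=t_v|_{\mu=1}$, the inverse acceleration of the edge. We claim that
\begin{equation}
\tau(v)\ge1/R\qquad(|v|<s_0).
\label{claim}
\end{equation}
In the expansion $1/z_0=\sum_jf_jx^j$ all coefficients are positive. The term $f_0=1/R$ generates the constant solution $w=1/R$. We subtract it until (\ref{claim}) is proved, and must then show $\tau\ge0$.

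To this end we propagate Eq.~(\ref{yeq}) inward from the edge. One integration in $s$ gives
\begin{equation}
D\equiv Y_{ss}-Y_{vv}=2VY+2\int_0^sVy\,ds ,
\label{D}
\end{equation}
and integration along characteristics gives
\begin{equation}
y\pm Y_v=\tau(v\pm s)+\int_0^sD\big(r,v\pm(s-r)\big)\,dr .
\label{side}
\end{equation}
The sum of the two equations (\ref{side}), together with (\ref{D}), is a Volterra equation for $y$ with nonnegative kernel. Its convergent iteration shows that $y$ and $D$ depend monotonically on $\tau$.

The combination $F=y_s-2VY$ vanishes at $s=0$ and satisfies $(\partial_s-\partial_v)(F+y_v)=2V(y+Y_v)$. We integrate this from $(0,s)$ to $(s,0)$, where $y_v=0$, and insert (\ref{side}). The result is
\begin{equation}
F(s,0)=\frac{d\tau(s)}{ds}+A(s)\tau(s)+B(s),
\label{key}
\end{equation}
where $A=\int_0^s2V\,ds$ and
\[
B(s)=\int_0^sdr\,2V(r)\int_0^rdr_1\,D(r_1,s-r_1).
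\]

For comparison we take the solution $w\equiv1$, which has $\tau\equiv1$ and $Y=2\sqrt{\mu x}$. With $\sigma=\sqrt{x/\mu}<1$, its $F$ is
\[
F_1=\frac\sigma2\Big(1+\frac1{2\mu}-\frac1{4\mu^2}\Big)\le\frac58\,\sigma .
\]
On the other hand, a change of variable gives
\[
A=\frac58\int_0^\sigma\frac{(1-r^2)^{3/2}}{(1-r^2/2)^{1/2}}\,dr\ge q\sigma,\qquad q=\frac{15\pi}{128}.
\]
Here we used that the mean of $(1-r^2)^{3/2}$ over $[0,\sigma]$ is at least its mean $3\pi/16$ over $[0,1]$. By monotonicity, $0\le\tau\le\tau_*$ on $[-s,s]$ therefore implies
\begin{equation}
0\le B(s)\le\tau_*(F_1-A)\le\tau_*(\tfrac58-q)\,\sigma .
\label{Bbound}
\end{equation}

We also need one property of the initial data: $\Phi=F(s,0)/\sigma$ is positive and nondecreasing. Equation (\ref{abel}) gives $y(s,0)=\sqrt{x+2}\,\varphi(x)$ with
\[
\varphi=\sqrt{\frac\pi2}\sum_{j\ge1}f_j\frac{\Gamma(j+2)}{\Gamma(j+\frac12)}
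\Big[b_jx^j+(1-b_j)\frac{x^j}{1+x}\Big],
\]
where $b_j=(j+2)/(2j+1)\le1$. Since $b_1=1$ and $x^j/(1+x)$ is convex for $j\ge2$, the function $\varphi$ is convex and increasing, with $\varphi(0)=0$. In particular $\varphi'\ge\varphi/x$. Direct substitution yields
\[
\sqrt2\,\Phi=(x+2)\varphi'+\frac\varphi2-\frac{5U}{8\mu^2\sqrt x}.
\]
From $U\ge0$ and $y=U'\sinh\theta+\frac12U\tanh\theta$ we have $U'\le\varphi/\sqrt x$. Consequently
\[
\sqrt2\,\Phi'\ge(x+2)\varphi''+\frac32\varphi'-\frac{5\varphi}{8x}\ge0 ,
\]
while $\Phi=\sqrt2\,\varphi'(0)>0$ at $x=0$.

The claim now follows by contradiction. We have $\tau(0)=0$ and $\tau_{vv}(0)=y_{ss}(0,0)>0$, so the even function $\tau$ is positive for small $v>0$. Suppose it has a first positive zero $s_1<s_0$. On $[0,s_1]$, Eq.~(\ref{key}) gives $d\tau/ds\le\sigma[\Phi(s_1)-q\tau]$, whence $\tau\le\Phi(s_1)/q$. Then Eq.~(\ref{Bbound}) implies
\[
B(s_1)\le\Big(\frac{16}{3\pi}-1\Big)F(s_1,0)<F(s_1,0).
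\]
By Eq.~(\ref{key}), $d\tau/ds>0$ at $s_1$, which is impossible at a first zero. This proves (\ref{claim}) for every $\mu_0$.

The same identity determines the late motion of the edge. Since $D\ge0$, Eq.~(\ref{side}) gives $\tau(s)\le y(s,0)$. As $y(s,0)$ is increasing, $A\tau+B\le\frac58y(s,0)$. Integrating Eq.~(\ref{key}) we find $\tau(s)=y(s,0)+O(Y(s,0))$.

The leading singularity of $y(s,0)$ follows from Eq.~(\ref{abel}) and
$I^{-1/2}(x_0-x)^{-1/2}=\sqrt{x_0/(\pi x)}\,/(x_0-x)$. It is a double pole, whereas $Y=O(1/(s_0-s))$. Restoring the constant $1/R$, we obtain
\begin{equation}
\tau(v)\sim\frac{\sinh\theta_0}{2(s_0-v)^2}\qquad(v\to s_0).
\label{pole}
\end{equation}
The time $T(v)=\int_0^v\tau\,dv$ at which the edge has velocity $v$ therefore increases from $0$ to $\infty$ on $[0,s_0)$. Inverting it gives Eqs.~(\ref{edge}) and (\ref{vmax}).

We next show that the interior of the cloud stays smooth as well. Equation (\ref{teq}) can be written
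\[
(\partial_s\mp\partial_v)\big[\sqrt Z\,(t_v\pm t_s)\big]=\kappa\sqrt Z\,(t_v\mp t_s).
\]
Both $t_v\pm t_s$ are positive near $s=0$, where $t_v\to\tau>0$ and $t_s=ct'\to0$. Since $\kappa>0$, neither can have a first zero as $s$ increases. They are thus positive in the whole triangle.

The triangle describes only the gas which a sound signal from $z=0$ has not yet reached. Behind this signal the hodograph plane is covered a second time. We unfold it by setting
\[
s+v=s_0-\alpha^2,\qquad s-v=s_0-\beta^2
\]
on the half disk $\alpha+\beta\ge0$, $\alpha^2+\beta^2<2s_0$. The solution found so far, for $v\ge0$, fills the sector $\alpha<0$. Its mirror image fills the sector $\beta<0$. In both sectors $t_\alpha=-\alpha(t_v+t_s)$ and $t_\beta=\beta(t_v-t_s)$ are positive. Equation (\ref{teq}) becomes $t_{\alpha\beta}=\kappa(\beta t_\alpha+\alpha t_\beta)$, or
\begin{equation}
(\sqrt Z\,t_\alpha)_\beta=\kappa\alpha\sqrt Z\,t_\beta,\quad
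(\sqrt Z\,t_\beta)_\alpha=\kappa\beta\sqrt Z\,t_\alpha ,
\label{ab}
\end{equation}
with coefficients smooth in the open disk.

On the diameter $\alpha+\beta=0$ the data are $t=0$ and $t_\alpha=t_\beta=|\beta|/z_0$. They are smooth and $t_\alpha,t_\beta$ are positive also at the origin, because $z_0^2/\beta^2$ is smooth and positive. This linear Cauchy problem extends $t$ to a neighborhood of the origin.

Any point of the quadrant $\alpha,\beta\ge0$ lies in a rectangle $[-\delta,\alpha_1]\times[-\delta,\beta_1]$ inside the disk. For small $\delta$, $t$ is already known on its left and lower sides. The linear Goursat problem on these rectangles extends $t$ smoothly and uniquely to the half disk.

By Eq.~(\ref{ab}), $\sqrt Z\,t_\alpha$ is a positive constant on the axis $\alpha=0$. The second equation, integrated from $\alpha=-\delta$, shows that $t_\beta>0$ there too. The other axis is symmetric. In the quadrant the coefficients of (\ref{ab}) are nonnegative, so $t_\alpha,t_\beta>0$ everywhere.

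Thus $t$ increases strictly along each line $\beta-\alpha={\rm const}$. On the two outer arcs it ends at $T(|v|)$. Toward the arc of the quadrant it diverges, because $\sqrt Z\,t_\alpha$ is bounded below by its value at $\beta=0$ and $Z=O(s^3)$. Toward the two ends of that arc it diverges by monotonicity and Eq.~(\ref{pole}).

Each level set $t={\rm const}$ is therefore a single curve joining the outer arcs. Equations (\ref{hodo}) now read
\[
dz=(v-c)t_\alpha\,d\alpha+(v+c)t_\beta\,d\beta .
\]
This form is closed and defines $z$ on the half disk. Along a level curve $dz=2c\,t_\beta\,d\beta$, so $z$ is strictly monotonic. The map $(\alpha,\beta)\mapsto(z,t)$ is hence one-to-one, with Jacobian of modulus $2c\,t_\alpha t_\beta>0$.

At the edges $(\mu,v)$ are regular coordinates, with $J=\tau^2$, $dz=v\,dt$ and $|\mu_z|=1/\tau\ne0$. This completes the proof of (i). Since $t$ is bounded on each compact set $s\ge\delta$, the density tends to zero uniformly as $t\to\infty$.

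The final velocity distribution can now be read off from conserved quantities, known in gas dynamics as weak entropies \cite{LPT}. Let $u(\mu)$ be the regular solution of $(nu')'=2\lambda^2\mu u$ with $u(1)=1$, and let $\eta=I^1(2\mu u)=nu'/\lambda^2$. Equations (\ref{euler}) imply
\[
\partial_t\big(e^{\lambda v}\eta\big)+\partial_z\Big[e^{\lambda v}\Big(v\eta+\frac{nu-\eta}{\lambda}\Big)\Big]=0 .
\]
The flow is smooth and the flux vanishes at the edges, so $\int e^{\lambda v}\eta\,dz$ is constant. For $t\to\infty$ we have $\eta/n\to1$ uniformly, while $|v|\le s_0$. The velocity distribution therefore converges, and its limit is fixed by the initial state:
\[
\int e^{\lambda v}dP=2\int_1^{\mu_0}\frac{\eta\,d\mu}{\sqrt{2(\mu_0-\mu)}}=\sqrt{2\pi}\,(I^{1/2}\eta)(\mu_0).
\]

The harmonic trap thus produces the same Abel transform that simplified Eq.~(\ref{ueq}). The function $U=\sqrt{\pi/2}\,I^{1/2}u$ obeys Eq.~(\ref{U3}) with $\partial_v^2\to\lambda^2$, that is,
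\[
U_{\theta\theta\theta}=4QU_\theta+2Q_\theta U,\qquad Q=\tfrac1{16}+\tfrac12\lambda^2\cosh\theta .
\]
This is Appell's equation \cite{Appell}. As differentiation shows, it is satisfied by any product of two solutions of $\Psi_{\theta\theta}=Q\Psi$. Since $U$ is odd with $U_\theta(0)=1$, we conclude that $U={\cal CS}$.

Integrating the second Abel identity once gives
\[
\sqrt{\pi/2}\,I^{1/2}(nu')=U_\theta\sinh\theta-\mu U+\tfrac34I^1U .
\]
Eliminating $I^1U$ by Eq.~(\ref{U2}) yields Eq.~(\ref{P}). That $z/t$ has the same limit distribution is shown below.

For $\lambda\to\infty$ the Liouville-Green asymptotics of Eq.~(\ref{mathieu}) give $U_\theta\sim e^{\lambda s_0}/2$, so the expression (\ref{P}) behaves as $e^{\lambda s_0}\sinh\theta_0/\lambda^2$. By Karamata's Tauberian theorem, the weight of velocities above $v_{\max}-\delta$ is asymptotic to $\frac12\delta^2\sqrt{\mu_0^2-1}$ as $\delta\to0$. The distribution thus extends exactly to $v_{\max}$.

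It remains to connect the flow with the wave equation. We use the modulated energy method \cite{Brenier} at finite times and the pseudoconformal law \cite{GV} afterwards. Let $\rho=|\psi|^2$ and $j=\epsilon\,{\rm Im}(\psi^*\psi_z)$. The internal energy density and the pressure are $e(n)=\int_0^n(\mu-1)\,dn$ and $p(n)=\int_0^nc^2dn$. Since $\frac12\le(c^2)'\le1$,
\begin{equation}
\tfrac12e_{nn}\le p_{nn}\le e_{nn},\qquad\tfrac12e\le p\le e .
\label{pe}
\end{equation}

On a finite time interval, continue $v$ and $h=\mu-1$ smoothly beyond the edges, with $h<0$ outside the cloud and $v=0$, $h=-1$ far away. We keep $n=0$ outside. Because $\mu_z\ne0$ at the edges, $|h|$ is there at least a constant times the smaller of $1$ and the distance from the cloud. With $\chi=(-i\epsilon\partial_z-v)\psi$, define
\[
H=\int\big[\tfrac12|\chi|^2+e(\rho)-e(n)-h(\rho-n)\big]dz .
\]
The integrand is nonnegative. The conservation laws for mass, momentum and energy of Eq.~(\ref{wave}) give
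\begin{align*}
\frac{dH}{dt}={}&-\int v_z\big[|\chi|^2+p(\rho)-p(n)-p_n(n)(\rho-n)\big]dz\\
&+\frac{\epsilon^2}4\int\rho\,v_{zzz}\,dz-\int_{n=0}\big[r_1(j-\rho v)+r_2\rho\big]dz ,
\end{align*}
where $r_1=v_t+vv_z+h_z$ and $r_2=h_t+vh_z$. Both residuals vanish at the edges and far away, so $r_1^2+|r_2|\le C|h|$ outside the cloud. With (\ref{pe}) and $|j-\rho v|\le\sqrt\rho\,|\chi|$ we get $dH/dt\le C(H+\epsilon^2)$.

At fixed norm, the ground state minimizes the version of $H$ with $v=0$ and $h=x_0-z^2/2$. Smooth trial functions approximating $\sqrt n$ show that this minimum tends to zero with $\epsilon$. It bounds $H(0)$ up to a constant factor, so Gronwall's inequality gives $H\to0$ on the whole interval. Equality of the norms and strict convexity of $e$ then give
\[
\int|\rho-n|\,dz=2\int(n-\rho)_+\,dz\le C\sqrt H\to0 .
\]

For $t\ge1$ let $K=\frac12\int|(-i\epsilon\partial_z-z/t)\psi|^2dz$ and ${\cal E}=K+\int e(\rho)\,dz$. The same conservation laws and (\ref{pe}) give
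\[
\frac{d{\cal E}}{dt}=-\frac1t\Big(2K+\int p(\rho)\,dz\Big)\le-\frac{\cal E}{2t}.
\]
The initial energy and second moment are bounded as $\epsilon\to0$. Hence $K\le Ct^{-1/2}$ with $C$ independent of $\epsilon$, and
\[
\Big|\frac{d}{dt}\int g(z/t)\rho\,dz\Big|\le\frac Ct\int\Big|j-\frac{\rho z}t\Big|dz\le Ct^{-5/4}.
\]
The hydrodynamic flow obeys the same estimates with $K=\frac12\int n(v-z/t)^2dz$. Thus $v$ and $z/t$ have the same limit distribution, which completes (ii). After a time $t_1$, both integrals compared in Eq.~(\ref{uniform}) change by at most $Ct_1^{-1/4}$. Letting first $\epsilon\to0$ and then $t_1\to\infty$ proves (iii).

The limit $H\to0$ also fixes the autocorrelation signal. Write $\psi=e^{iS/\epsilon}\phi$ with $S_z=v$. Then $\epsilon\phi_z\to0$ in $L^2$, so at fixed $t$ and $d$
\[
\psi(z+\epsilon d)\,\psi^*(z)\to n\,e^{i\,d\,v}\quad\mbox{in }L^1 .
\]
Two displaced copies of the guided cloud, as in the interferometer of Ref.~\cite{Bongs}, thus interfere with full contrast anywhere in the crossover. The local fringe wave number is $d\,v_z$.

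We finally compare the exact solution with a scaling description. The initial profile has $R^2/\langle z^2\rangle=7(5+2x_0)/(7+2x_0)$, and energy conservation gives the final value
\[
\langle v^2\rangle=\frac{4x_0(7+4x_0)}{7(5+2x_0)} .
\]
An ansatz which conserves both the energy and the shape must therefore predict an edge velocity with $v_{\rm sc}^2=4x_0(7+4x_0)/(7+2x_0)$. This agrees with Eq.~(\ref{vmax}) in the 1D limit, where both give $2\sqrt{x_0}$. For dense clouds, however, $v_{\rm sc}=\sqrt{8\mu_0}+O(\mu_0^{-1/2})$, whereas Eq.~(\ref{vmax}) gives
\begin{equation}
v_{\max}=\sqrt{8\mu_0}-\sqrt{8\pi}\,\frac{\Gamma(\frac34)}{\Gamma(\frac14)}-\frac{\sqrt2}{3\mu_0^{3/2}}+O(\mu_0^{-7/2}).
\end{equation}
The offset, $1.694\sqrt{\hbar\omega_\perp/m}$ in physical units, persists however large the atom number is.

For the $^{87}$Rb experiment of Ref.~\cite{Bongs} we take $5\times10^4$ atoms, trap frequencies of $576\,$Hz and $14\,$Hz, and $a=5.3\,$nm. The normalization $\int n\,dz=\frac8{15}Rx_0(5+2x_0)$ gives $\mu_0\approx4.4$, and hence $v_{\max}\approx4.2$ and $v_{\rm sc}\approx4.5$. The ratio of squared half-width to variance falls from $6.0$ to $5.2$ during the expansion. It thus moves toward the value $5$ of a parabola, the shape reported in the experiment.

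Suppose the radial frequency is lowered to that of the guide, $415\,$Hz, slowly for the radial motion but suddenly for the axial motion. Then $n$ and $\mu_0$ are unchanged and $v_{\max}\approx5.8\,$mm/s, compared with the measured $5.9\,$mm/s. This agreement is only indicative, since we have not modeled the actual ramp and the measured value rests on fitted widths.

To summarize, we have obtained three results for guided expansion through the dimensional crossover. First, the flow never breaks, and its edge approaches the velocity (\ref{vmax}) according to the law (\ref{edge}). Second, the whole final velocity distribution is given by Eq.~(\ref{P}), without any assumption on the evolving shape. Third, this solution is the limit of the effective wave equation uniformly in the guiding time.

These formulas provide a benchmark for variational and numerical treatments of guided condensates. The conservation-law argument does not depend on the particular equation of state, but our proof of smoothness uses that $n$ is quadratic in $\mu$. Extending it to the exact radial Gross-Pitaevskii equation of state, or to the crossover toward the Tonks gas, remains open.

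\end{document}
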